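# Jointly optimizing free energy allocation and splitting in molecular machine cycles of any length

Claude

*Autonomous unpublished manuscript*

## Abstract

The speed of a molecular machine depends on how free energy is allocated among its transitions, and on how each allocation is split between forward and reverse rate constants. For two-state cycles at fixed allocation, the best splitting factor $\delta$ is known to depend on kinetic details. We optimize allocation and splitting together, for any number of states $N$, any bare rate constants, and any free energy budget $\Omega>0$. The best common splitting factor is then always $\delta=1$. Any other value lowers the maximal flux by at least a factor $e^{(1-\delta)\Omega/N}$, and this bound is sharp. When each transition has its own splitting factor, we find the optimal flux exactly. Above a threshold budget the $\delta=1$ design is the unique optimum. Below it, emptying some states is better, but by at most a factor of two. The same method gives an exact trade-off between flux and processivity.

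## Introduction

Motor proteins, pumps, and enzymes work by repeating a cycle of chemical and conformational changes. Their fuel fixes the free energy available per cycle. Their structure determines how that free energy is allocated to individual transitions, and whether it accelerates forward steps or suppresses reverse ones.

Discrete-state models describe the second choice with a splitting factor $\delta\in[0,1]$. Early optimizations concerned the splitting of a load [1,2]. Brown and Sivak [3] optimized the allocation for the extremes $\delta=1$ (forward labile, FL) and $\delta=0$ (reverse labile, RL). They solved two-state cycles exactly, treated three-state cycles numerically and in limits, and reported that FL outperforms RL.

The same authors later allowed all values of $\delta$ [4]. For a two-state cycle with a given allocation, they showed that the best $\delta$ can be 0, 1, or intermediate, so that no splitting is optimal in general (see also the review [5]). Wagoner and Dill [6] studied related questions using a two-state model. Optimal designs are also known under constraints that involve no splitting factor, such as capped rate constants [7,8] or a fixed total frequency of transitions [9].

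Here we vary allocation and splitting simultaneously, in cycles of any length. We show that an optimal common splitting factor below 1 always signals a suboptimal allocation, and we bound the lost flux sharply from both sides. We then give each transition, and finally each free energy component, its own splitting factor, and find the optimal flux in both cases.

We also determine how much flux a machine must give up to complete a prescribed mean number of cycles before it breaks down.

## Model

### Discrete states

We consider a cycle of $N\ge2$ states, with indices taken modulo $N$. Transition $i$ leads from state $i$ to state $i+1$ with rate constant $k_i^+$, and back with rate constant $k_i^-$. In units of $k_{\rm B}T$, its free energy allocation $\omega_i$ obeys

$$\omega_i=\ln\frac{k_i^+}{k_i^-},\qquad \sum_i\omega_i=\Omega>0. \tag{1}$$

The budget $\Omega$ is the free energy of the fuel minus any work done per cycle. Shifting the free energies of the machine's states can produce any real $\omega_i$ with this sum.

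### Splitting factors

Following Ref. [4], the rate constants are

$$k_i^+=k_i^0e^{\delta_i\omega_i},\qquad k_i^-=k_i^0e^{-(1-\delta_i)\omega_i},\qquad \delta_i\in[0,1]. \tag{2}$$

The bare rate constants $k_i^0$, or equivalently the bare times $\tau_i=1/k_i^0$, are fixed. We call a splitting $\boldsymbol\delta=(\delta_1,\dots,\delta_N)$ *extreme* if every $\delta_i$ is 0 or 1. An extreme splitting is *mixed* if both values occur.

At steady state, with probabilities $P_i$, each transition carries the same flux $J=k_i^+P_i-k_i^-P_{i+1}>0$. We write $J^*(\boldsymbol\delta)$ for the supremum of $J$ over allocations.

### Residence times and affinities

We describe a machine by its residence times per cycle and its transition affinities [10],

$$t_i=\frac{P_i}{J},\qquad \sigma_i=\ln\frac{k_i^+P_i}{k_i^-P_{i+1}}. \tag{3}$$

Similar steady-state coordinates are used in Refs. [8,9]. The cycle time is $1/J=\sum_it_i$. The affinities sum to $\Omega$ and, unlike the allocations, are always positive. In these variables Eq. 2 becomes

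$$t_i^{1-\delta_i}\,t_{i+1}^{\delta_i}=\tau_if_{\delta_i}(\sigma_i),\qquad f_\delta(\sigma)\equiv\frac{e^{(1-\delta)\sigma}}{e^\sigma-1}. \tag{4}$$

Conversely, take any positive trial values $\hat t_i$ and $\hat\sigma_i$, with $\sum_i\hat\sigma_i=\Omega$, that satisfy Eq. 4 with "$\ge$" in place of "$=$". The allocation

$$\omega_i=\hat\sigma_i+\ln(\hat t_{i+1}/\hat t_i) \tag{5}$$

then gives $t_i\le\hat t_i$ for all $i$. If the trial values satisfy Eq. 4 exactly, then $t_i=\hat t_i$. Both directions are derived in Supplemental Information (SI): Steady state.

## Maximizing flux

### Optimal free energy allocation

For a list $u$ of nonnegative numbers, not all zero, define

$$\Theta(u;\Omega)=\min\Big\{\sum_i\frac{u_i}{e^{s_i}-1}\;:\;s_i>0,\ \sum_is_i=\Omega\Big\}, \tag{6}$$

where entries with $u_i=0$ are omitted. The unique minimizer is $s_i=s_\lambda(u_i)$, with $\lambda>0$ fixed by one monotonic equation:

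$$s_\lambda(u)\equiv2\,\mathrm{arcsinh}\sqrt{\frac{u}{4\lambda}},\qquad \sum_is_\lambda(u_i)=\Omega. \tag{7}$$

Noor and Liebermeister solved an equivalent minimization for enzyme levels in a metabolic pathway [11].

Every extreme splitting reduces to Eq. 6. An FL transition constrains only the residence time of the state after it, and an RL transition only that of the state before it. Accordingly, set

$$d_i=(1-\delta_i)\tau_i,\qquad u_i=\delta_{i-1}\tau_{i-1}+(1-\delta_i)\tau_i. \tag{8}$$

Then (see SI: Varying free energy)

$$\frac1{J^*(\boldsymbol\delta)}=\sum_id_i+\Theta(u;\Omega). \tag{9}$$

The optimal residence times (for $u_i>0$) and allocations are

$$t_i^*=d_i+\frac{u_i}{e^{s_\lambda(u_i)}-1},\qquad \omega_i^*=\ln\frac{t_{i+1}^*+\delta_i\tau_i}{t_i^*-d_i}. \tag{10}$$

For FL and RL cycles the optimum is attained and unique. A mixed splitting has at least one state with $u_i=0$. Its optimum is only approached, by letting $t_i^*\to0$ in each such state, which means raising that state's free energy without limit.

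For the FL cycle, with $\sigma_i^*=s_\lambda(\tau_i)$, the optimal flux and allocation are

$$J_{\rm FL}=\frac1{\Theta(\tau;\Omega)},\qquad \omega_i^{\rm FL}=\frac{\sigma_{i-1}^*+\sigma_i^*}{2}+\frac12\ln\frac{k_{i-1}^0}{k_i^0}. \tag{11}$$

For the RL cycle,

$$\frac1{J_{\rm RL}}=\frac1{J_{\rm FL}}+\sum_i\tau_i,\qquad \omega_i^{\rm RL}=\omega_{i+1}^{\rm FL}. \tag{12}$$

At $N=2$ these give the allocations of Refs. [3,4]. Equation 12 also proves, for every $N$, the cyclic shift between FL and RL allocations seen numerically for three states in Ref. [3].

### Optimal common splitting factor

Now let $\delta_i=\delta$ for all transitions, the main case of Ref. [4]. Our central result is that for every $N$, $\Omega$, set of bare rate constants, and $0\le\delta<1$,

$$\boxed{\;\delta^\delta(1-\delta)^{1-\delta}\,e^{-(1-\delta)\Omega}\;<\;\frac{J^*(\delta)}{J_{\rm FL}}\;\le\;e^{-(1-\delta)\Omega/N}\;} \tag{13}$$

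with $0^0=1$ (see SI: Bounding the flux). Neither side can be improved without reference to the bare rate constants. The upper bound is attained exactly when they are all equal. The lower bound is approached when one is much smaller than the rest.

The joint optimum over $\delta$ and the allocation is therefore unique: $\delta=1$, with the allocation of Eq. 11.

Equation 4 shows why. Because $\sigma_i>0$, choosing $\delta<1$ penalizes every transition by a factor $e^{(1-\delta)\sigma_i}$. At fixed allocation this price can be worth paying, since it ties a transition to a better-occupied state. Reallocation can move the occupation instead.

For example, take two states with equal bare rate constants, $\omega_1=-1$, and $\omega_2=21$. The optimal splitting formula of Ref. [4] gives $\delta\approx\frac1{22}\ln[21(1+e)]\approx0.198$. By Eq. 13, this machine is more than $e^8\approx3000$ times slower than the best FL machine with the same budget.

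### Transition-specific splitting factors

For arbitrary $\delta_i\in[0,1]$ and any allocation, the upper bound generalizes to

$$J\le(1+\Delta)\,e^{-(1-\delta_{\max})\Omega/N}J_{\rm FL}, \tag{14}$$

where $\delta_{\max}=\max_i\delta_i$ and $\Delta=\max_i(\delta_{i-1}-\delta_i)\in[0,1]$.

Let $J_{\max}$ be the supremum of the flux over all splittings and allocations. At fixed allocation the flux is monotonic in each $\delta_i$, as Ref. [4] found for two states, so extreme splittings suffice. Hence

$$\frac1{J_{\max}}=\min_{\boldsymbol\delta\in\{0,1\}^N}\Big[\sum_id_i+\Theta(u;\Omega)\Big],\qquad J_{\rm FL}\le J_{\max}\le2J_{\rm FL}. \tag{15}$$

The factor 2 cannot be lowered in general.

Deciding whether FL is optimal requires only $N$ comparisons. Let $\tau^{(j)}$ be the list of bare times with $\tau_{j-1}$ and $\tau_j$ replaced by their sum. If transition $j$ alone is RL, the optimal cycle time is

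$$T_j(\Omega)=\tau_j+\Theta(\tau^{(j)};\Omega). \tag{16}$$

The equation $T_j(\Omega)=\Theta(\tau;\Omega)$ has exactly one positive root $\Omega_j$. The largest root, $\Omega_{\rm c}=\max_j\Omega_j$, separates two regimes (see SI: Threshold budget):

- For $\Omega\ge\Omega_{\rm c}$, the FL machine of Eq. 11 is the unique maximizer over all splittings and allocations.
- For $\Omega<\Omega_{\rm c}$, $J_{\max}>J_{\rm FL}$ and no maximizer exists. The supremum is approached by a mixed splitting as one or more states are emptied.

With $k_{\max}^0=\max_ik_i^0$, the threshold satisfies

$$0<\Omega_{\rm c}\le\sum_i\ln\frac{4k_{\max}^0}{k_i^0}. \tag{17}$$

For equal bare rate constants, $\ln(1+\sqrt2)\le\Omega_{\rm c}/N\le\ln4$, or roughly one $k_{\rm B}T$ per transition. For two states the solution is fully explicit:

$$\frac1{J_{\max}}=\frac{\tau_1+\tau_2}{e^\Omega-1}+\min\Big\{\tau_1,\ \tau_2,\ \frac{\sqrt{\tau_1\tau_2}}{\sinh(\Omega/2)}\Big\},\qquad \Omega_{\rm c}=2\,\mathrm{arcsinh}\sqrt{\frac{k_{\max}^0}{k_{\min}^0}}. \tag{18}$$

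### Component-specific splitting factors

The most general model of Ref. [4] writes $\omega_i=\omega_i^{\rm mach}+\sum_c\omega_i^c$. The machine components $\omega_i^{\rm mach}$ are adjustable, sum to zero, and have splitting factors $\delta_i$. The other components, such as chemical potentials and loads, are fixed and have their own factors $\delta_i^c$.

When $\omega_i^{\rm mach}=0$, the forward and reverse rate constants are

$$a_i=k_i^0e^{\sum_c\delta_i^c\omega_i^c},\qquad b_i=k_i^0e^{-\sum_c(1-\delta_i^c)\omega_i^c}. \tag{19}$$

Since $\omega_i=\omega_i^{\rm mach}+\ln(a_i/b_i)$, we have $k_i^+=a_ie^{\delta_i\omega_i^{\rm mach}}=a_i^{1-\delta_i}b_i^{\delta_i}e^{\delta_i\omega_i}$. This is Eq. 2 with a rescaled bare rate constant.

At fixed allocation the flux increases with each $k_i^+$. Thus $\delta_i^c=1$ is best for positive components and $\delta_i^c=0$ for negative ones, as in Ref. [4], and extreme $\delta_i$ again suffice. For these or any other prescribed $\delta_i^c$, the optimal cycle time is the minimum in Eq. 15, evaluated with $\tau_i=1/b_i$ where $\delta_i=1$ and $\tau_i=1/a_i$ where $\delta_i=0$.

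## Processivity

We return to Eq. 2 and let the machine escape from one vulnerable state $v$ with rate constant $k_{\rm esc}$. We assume that each run also begins in $v$, as when attachment is the reverse of detachment. (Reference [4] instead starts from a quasi-steady state and counts progress up to a finite time.)

Returning escaped probability to the initial state, following Hill [12], gives the mean net number of cycles per run,

$$n=\frac1{k_{\rm esc}t_v}. \tag{20}$$

The mean run duration is $n/J$. Here $t_v$ and $J$ belong to the cycle without escape, and both relations are exact for any $k_{\rm esc}$ (see SI: Processivity).

Requiring $n\ge n_0$ therefore means requiring $t_v\le\theta\equiv1/(k_{\rm esc}n_0)$. The optimal cycle time under this constraint is again a minimum over extreme splittings. A splitting with $u_v=0$ or $t_v^*\le\theta$ contributes its unconstrained value, Eq. 9. Any other splitting contributes

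$$\theta+\sum_{i\ne v}d_i+\Theta\big((u_i)_{i\ne v};\,\Omega-s\big),\qquad s=\ln\Big(1+\frac{u_v}{\theta-d_v}\Big), \tag{21}$$

if $\theta>d_v$ and $s<\Omega$, and otherwise cannot meet the requirement.

In particular, every FL cycle has $n<k_{v-1}^0(e^\Omega-1)/k_{\rm esc}$. Making just the transition into $v$ reverse labile removes this ceiling, because then $u_v=0$. Runs can then be made arbitrarily long while the cycle time approaches $T_{v-1}<1/J_{\rm FL}+\tau_{v-1}$.

## Discussion

Brown and Sivak [4] found that the best splitting factor depends on the details of a two-state cycle. That finding holds at fixed allocation. Once state free energies can also adapt, the best common splitting factor is 1 for every cycle, and the cost of any other choice grows exponentially with the budget per transition (Eq. 13).

Under strong driving, FL remains best even against transition-specific splitting. Consider $\Omega=20$, typical of ATP hydrolysis without load. By Eq. 18, FL is optimal for two states unless the bare rate constants differ by more than $\sinh^2 10\approx10^8$. By Eq. 17, it is optimal for every four-state cycle whose bare rate constants lie within a factor of 100 of one another. Near stall, where $\Omega\to0$, a mixed splitting always wins.

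Optima that eliminate a state were noticed in a two-state cycle with fixed barriers [3] and in a three-state enzyme model [13]. The threshold $\Omega_{\rm c}$ determines when elimination pays in the present model, and Eq. 15 limits the gain.

The bound $J\le J_{\max}$ also covers nonlinear free energy relations. Suppose $k_i^+=k_i^0$ at $\omega_i=0$ and $0\le\mathrm d\ln k_i^+/\mathrm d\omega_i\le1$. Then at each allocation the rate constants have the form of Eq. 2 for some $\delta_i\in[0,1]$. No such rate law can exceed $2J_{\rm FL}$, and above threshold none can exceed $J_{\rm FL}$.

The comparisons with $J_{\rm FL}$ assume that the components of a given transition share a splitting factor. They do not conflict with the preference for $\delta=0$ when a load is split independently [2], which falls under Eq. 19. We have not solved the case in which factors differ between components but are tied across transitions. We have also left out branched networks and diffusion limits on rate constants. Such limits preserve our upper bounds on flux, but may make them unattainable.

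## Supplemental Information

### Steady state

The steady state satisfies $P_i=J/k_i^++e^{-\omega_i}P_{i+1}$. Iterating once around the cycle gives the standard solution [14]

$$(1-e^{-\Omega})P_i=J\sum_{m=0}^{N-1}\frac{e^{-(\omega_i+\dots+\omega_{i+m-1})}}{k_{i+m}^+}, \tag{S1}$$

where the exponent is zero for $m=0$. Hence $J>0$, and so $\sigma_i>0$. The affinities $\sigma_i=\omega_i+\ln(t_i/t_{i+1})$ sum to $\Omega$.

Equation S1 also shows that, at fixed allocation, each $t_i$ strictly decreases with each $k_j^+$. We call it *rounding* to set $\delta_j=1$ where $\omega_j>0$ and $\delta_j=0$ elsewhere. Rounding increases no $t_i$. It strictly increases $J$ if it changes any $\delta_j$ with $\omega_j\ne0$.

The quantities $k_i^+t_i$ and $k_i^-t_{i+1}$ have difference 1 and ratio $e^{\sigma_i}$, so

$$k_i^+t_i=\frac{e^{\sigma_i}}{e^{\sigma_i}-1},\qquad k_i^-t_{i+1}=\frac1{e^{\sigma_i}-1}. \tag{S2}$$

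Raise these to the powers $1-\delta_i$ and $\delta_i$ and multiply. Since $(k_i^+)^{1-\delta_i}(k_i^-)^{\delta_i}=1/\tau_i$, Eq. 4 follows.

For the converse, the allocation in Eq. 5 gives

$$k_i^+\hat t_i=\frac{e^{\delta_i\hat\sigma_i}}{\tau_i}\,\hat t_i^{\,1-\delta_i}\hat t_{i+1}^{\,\delta_i}\ge\frac{e^{\hat\sigma_i}}{e^{\hat\sigma_i}-1},\qquad k_i^-\hat t_{i+1}=e^{-\hat\sigma_i}k_i^+\hat t_i. \tag{S3}$$

Subtracting gives $k_i^+\hat t_i-k_i^-\hat t_{i+1}\ge1$, or $\hat t_i\ge1/k_i^++e^{-\omega_i}\hat t_{i+1}$. Iterating and comparing with Eq. S1 yields $\hat t_i\ge t_i$. If the trial values satisfy Eq. 4 exactly, every step is an equality.

### Varying free energy

#### The function $\Theta$

The sum in Eq. 6 is strictly convex and diverges when any $s_i\to0$, so it has a unique minimizer. The Lagrange condition is $u_i/[4\sinh^2(s_i/2)]=\lambda$, which gives Eq. 7. The sum $\sum_is_\lambda(u_i)$ decreases strictly from $\infty$ to 0 as $\lambda$ increases, so $\lambda$ is unique. The multiplier also gives the derivative $\partial\Theta/\partial\Omega=-\lambda$.

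Choosing equal $s_i$ shows that $\Theta\to0$ as $\Omega\to\infty$. For small budgets we use $1/s-1/2<1/(e^s-1)<1/s$. By the Cauchy–Schwarz inequality, the minimum of $\sum_iu_i/s_i$ is $(\sum_i\sqrt{u_i})^2/\Omega$. Thus

$$\Theta(u;\Omega)=\frac{\big(\sum_i\sqrt{u_i}\big)^2}{\Omega}+O(1)\qquad(\Omega\to0). \tag{S4}$$

#### Extreme splittings

For an extreme splitting, Eq. 4 reads

$$e^{\sigma_i}=\frac{t_{i+1}+\tau_i}{t_{i+1}}\quad(\delta_i=1),\qquad e^{\sigma_i}=\frac{t_i}{t_i-\tau_i}\quad(\delta_i=0). \tag{S5}$$

Define $s_i=\delta_{i-1}\sigma_{i-1}+(1-\delta_i)\sigma_i$. These sum to $\Omega$, are positive where $u_i>0$, and vanish elsewhere. Equation S5 gives $e^{s_i}=1+u_i/(t_i-d_i)$, so

$$t_i=d_i+\frac{u_i}{e^{s_i}-1}\qquad(u_i>0). \tag{S6}$$

States with $u_i=0$ have $d_i=0$ and $t_i>0$. Summing over states gives $1/J\ge\sum_id_i+\Theta(u;\Omega)$, strictly if any $u_i=0$.

Conversely, choose any positive $s_i$ summing to $\Omega$ on the states with $u_i>0$. Define $t_i$ there by Eq. S6, and give the other states arbitrary $t_i>0$. Equation S5 then defines positive $\sigma_i$ that sum to $\Omega$ and satisfy Eq. 4. By Eq. 5 these residence times are realized, by an allocation of the form in Eq. 10. Taking $s_i=s_\lambda(u_i)$, and $t_i\to0$ where $u_i=0$, proves Eqs. 9 and 10. If no $u_i$ vanishes, the $s_i$ determine the allocation, so the optimum is unique.

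#### FL and RL cycles

In both cases $u$ is a cyclic relabeling of $\tau$, so Eq. 9 gives the fluxes in Eqs. 11 and 12. Using $2\sinh(\sigma_i^*/2)=\sqrt{\tau_i/\lambda}$,

$$t_{i+1}^*=\sqrt{\lambda\tau_i}\,e^{-\sigma_i^*/2}\quad\text{(FL)},\qquad t_i^*=\sqrt{\lambda\tau_i}\,e^{\sigma_i^*/2}\quad\text{(RL)}. \tag{S7}$$

Substitution into Eq. 5 gives the allocations.

### Bounding the flux

#### Upper bound

Let $w=\Omega/N$, $\delta\in[0,1]$, and $\epsilon=1-\delta$. For $\sigma=w+y>0$, define

$$\sigma'=w+(\delta+\epsilon e^{-w})\,y. \tag{S8}$$

This is a weighted average of $w$ and $\sigma$, so it is positive. The map is affine and fixes $w$, so $\sum_i\sigma_i=\Omega$ implies $\sum_i\sigma_i'=\Omega$.

We apply $e^z\ge1+z$, then $ye^{\delta y}\ge y$, then $z\ge1-e^{-z}$:

$$e^{\sigma'}=e^{w+\delta y}\,e^{\epsilon ye^{-w}}\ \ge\ e^{w+\delta y}+\epsilon ye^{\delta y}\ \ge\ e^{w+\delta y}+\epsilon y\ \ge\ e^{w+\delta y}+1-e^{-\epsilon y}. \tag{S9}$$

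Therefore $e^{\sigma'}-1\ge e^{-\epsilon y}(e^\sigma-1)$, which is

$$f_\delta(\sigma)\ge\frac{e^{\epsilon w}}{e^{\sigma'}-1}. \tag{S10}$$

For $\epsilon>0$ this is strict unless $\sigma=w$.

Now take any machine and set $\delta=\delta_{\max}$. Then

$$\begin{aligned}\frac{1+\Delta}{J}&\ge\sum_i\big[(1-\delta_i)t_i+\delta_it_{i+1}\big]\ \ge\ \sum_i\tau_if_{\delta_i}(\sigma_i)\\&\ge\sum_i\tau_if_\delta(\sigma_i)\ \ge\ e^{\epsilon w}\sum_i\frac{\tau_i}{e^{\sigma_i'}-1}\ \ge\ \frac{e^{\epsilon w}}{J_{\rm FL}}.\end{aligned} \tag{S11}$$

The first step holds because $t_i$ has total coefficient $1-\delta_i+\delta_{i-1}\le1+\Delta$. The second combines the weighted arithmetic–geometric mean inequality with Eq. 4. The third holds because $f_\delta$ decreases with $\delta$. The last two use Eqs. S10 and 6. This proves Eq. 14 and, with $\Delta=0$, the upper bound in Eq. 13.

#### Lower bound

For a common $\delta<1$, let $h=\delta^\delta(1-\delta)^{1-\delta}$ and $q_i=\tau_if_\delta(\sigma_i^*)$. Choose the trial values $\hat\sigma_i=\sigma_i^*$ and

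$$\hat t_i=\frac{(1-\delta)q_i+\delta q_{i-1}}{h}. \tag{S12}$$

Since $\hat t_i\ge(1-\delta)q_i/h$ and $\hat t_{i+1}\ge\delta q_i/h$, we have $\hat t_i^{\,1-\delta}\hat t_{i+1}^{\,\delta}\ge q_i$. The allocation in Eq. 5 therefore achieves

$$\frac1J\le\sum_i\hat t_i=\frac1h\sum_i\frac{\tau_ie^{\epsilon\sigma_i^*}}{e^{\sigma_i^*}-1}<\frac{e^{\epsilon\Omega}}{hJ_{\rm FL}}, \tag{S13}$$

where the last step uses $\sigma_i^*<\Omega$. This is the lower bound in Eq. 13.

#### Sharpness

For equal bare rate constants, the even allocation gives $P_i=1/N$ and $J=k^0e^{-\epsilon w}(e^w-1)/N=e^{-\epsilon w}J_{\rm FL}$. The upper bound in Eq. 13 is attained.

For unequal bare rate constants, Eq. S11 gives $1/J^*(\delta)\ge\min\sum_i\tau_if_\delta(\sigma_i)$, over positive $\sigma_i$ summing to $\Omega$. This minimum is attained because $f_\delta$ diverges at 0. If the minimizer has some $\sigma_i\ne w$, Eq. S10 is strict. Otherwise all $\sigma_i'=w$, and the last step of Eq. S11 is strict by Eq. 7. The upper bound is thus strict.

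For the lower bound, the arithmetic–geometric mean inequality gives $t_1+t_2\ge t_1^{1-\delta}t_2^\delta/h$. Because $f_\delta$ decreases with $\sigma$, every allocation has $1/J\ge\tau_1f_\delta(\Omega)/h$. As $\tau_2,\dots,\tau_N\to0$, Eq. 6 gives $1/J_{\rm FL}\to\tau_1/(e^\Omega-1)$. Together with Eq. S13, this forces $J^*(\delta)/J_{\rm FL}\to he^{-\epsilon\Omega}$.

For the factor 2 in Eq. 15, take even $N$, equal bare times $\tau_0$, and alternating $\delta_i$. Then $u$ has $N/2$ nonzero entries, each $2\tau_0$. By Eq. S4, as $\Omega\to0$ the optimal cycle time is asymptotic to $N^2\tau_0/(2\Omega)$, compared with $N^2\tau_0/\Omega$ for FL.

### Threshold budget

#### One reverse labile transition

Let $\lambda_0$ and $\lambda_j$ solve Eq. 7 for the lists $\tau$ and $\tau^{(j)}$, respectively. The function $s_\lambda(u)$ is strictly concave in $u$ and vanishes at $u=0$, so

$$s_\lambda(\tau_{j-1}+\tau_j)<s_\lambda(\tau_{j-1})+s_\lambda(\tau_j). \tag{S14}$$

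Hence $\lambda_j<\lambda_0$. The difference $T_j(\Omega)-\Theta(\tau;\Omega)$ has derivative $\lambda_0-\lambda_j>0$. It tends to $-\infty$ as $\Omega\to0$, by Eq. S4, and to $\tau_j>0$ as $\Omega\to\infty$. It therefore has a single root $\Omega_j$.

For $\Omega<\Omega_{\rm c}$, some $T_j$ is smaller than $1/J_{\rm FL}$, so $J_{\max}>J_{\rm FL}$.

#### Several reverse labile transitions

Define

$$\phi_\lambda(u)=\min_{s>0}\Big[\frac{u}{e^s-1}+\lambda s\Big]\quad(u>0),\qquad\phi_\lambda(0)=0. \tag{S15}$$

The minimum is at $s_\lambda(u)$, so $\partial\phi_\lambda(u)/\partial\lambda=s_\lambda(u)$. For every $\lambda>0$,

$$\Theta(u;\Omega)\ge\sum_i\phi_\lambda(u_i)-\lambda\Omega, \tag{S16}$$

with equality when $\lambda$ solves Eq. 7. Set

$$\begin{aligned}F(\lambda)&=\sum_i\phi_\lambda(\tau_i)-\lambda\Omega,\\ \psi_j(\lambda)&=\tau_j+\phi_\lambda(\tau_{j-1}+\tau_j)-\phi_\lambda(\tau_{j-1})-\phi_\lambda(\tau_j).\end{aligned} \tag{S17}$$

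Then $T_j=F(\lambda_j)+\psi_j(\lambda_j)$, and each $\psi_j$ is decreasing by Eq. S14.

Suppose $\Omega\ge\Omega_{\rm c}$. Then $T_j\ge\Theta(\tau;\Omega)\ge F(\lambda_j)$, so $\psi_j(\lambda_j)\ge0$ for every $j$.

For a mixed splitting, let $M$ be the nonempty set of $j$ with $\delta_{j-1}=1$ and $\delta_j=0$. The nonzero entries of $u$ arise from $\tau$ by merging the disjoint pairs $(\tau_{j-1},\tau_j)$ with $j\in M$. Also, $\sum_id_i\ge\sum_{j\in M}\tau_j$. Choose the $m\in M$ with the smallest $\lambda_m$, so that $\psi_j(\lambda_m)\ge\psi_j(\lambda_j)\ge0$ for all $j\in M$. Equations 9 and S16 give

$$\frac1{J^*(\boldsymbol\delta)}\ge F(\lambda_m)+\sum_{j\in M}\psi_j(\lambda_m)\ge T_m\ge\frac1{J_{\rm FL}}. \tag{S18}$$

The RL cycle is slower than FL by Eq. 12. Therefore $J_{\max}=J_{\rm FL}$.

#### Uniqueness

Suppose a machine attains $J_{\max}$, at any $\Omega$. Its rounded version also attains $J_{\max}$. The rounded splitting is not mixed, since mixed splittings do not attain their suprema. It is not RL, since some $\omega_i$ is positive.

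The rounded splitting is therefore FL, all $\omega_i$ are positive, and the allocation is that of Eq. 11. If any original $\delta_i$ were below 1, rounding would have strictly increased the flux. So the FL machine is the only possible maximizer, and none exists for $\Omega<\Omega_{\rm c}$.

#### Explicit estimates

At the FL optimum,

$$\frac{\phi_{\lambda_0}(\tau_j)}{\tau_j}=\frac1{e^{\sigma_j^*}-1}+\frac{\sigma_j^*}{4\sinh^2(\sigma_j^*/2)}. \tag{S19}$$

The right side decreases with $\sigma_j^*$, and equals $\frac13+\frac49\ln4<1$ at $\sigma_j^*=\ln4$. Also, $\phi_\lambda(u)$ increases with $u$. If all $\sigma_j^*\ge\ln4$, it follows that $\psi_j(\lambda_0)>0$. Then $T_j\ge F(\lambda_0)+\psi_j(\lambda_0)>1/J_{\rm FL}$ for every $j$, so $\Omega>\Omega_{\rm c}$.

Write $e^{\sigma_i^*/2}=z_i+\sqrt{1+z_i^2}$ with $z_i=\sqrt{\tau_i/(4\lambda_0)}$. Since $(z+\sqrt{1+z^2})/z$ decreases with $z$, we have $\sigma_i^*\le\sigma_{\min}^*+\ln(\tau_i/\tau_{\min})$. Summing over $i$ shows that $\Omega\ge\sum_i\ln(4\tau_i/\tau_{\min})$ forces $\sigma_{\min}^*\ge\ln4$. This proves Eq. 17.

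For equal bare times $\tau_0$, assign $2w$ to the merged entry of $\tau^{(j)}$ and $w$ to each of the others. This gives $T_j\le1/J_{\rm FL}+\tau_0(1-1/\sinh w)$, so $\Omega_{\rm c}/N\ge\mathrm{arcsinh}\,1=\ln(1+\sqrt2)$.

For $N=2$, inserting Eq. 11 into Eq. S1, and evaluating Eq. 16, gives

$$\frac1{J_{\rm FL}}=\frac{\tau_1+\tau_2}{e^\Omega-1}+\frac{\sqrt{\tau_1\tau_2}}{\sinh(\Omega/2)},\qquad T_j=\frac{\tau_1+\tau_2}{e^\Omega-1}+\tau_j. \tag{S20}$$

Equation 18 follows.

### Processivity

Let $L$ be the rate matrix without escape, $\mathbf e_v$ the unit vector of state $v$, and $x_i$ the mean total time spent in state $i$ during a run. Integrating the master equation over all time gives

$$-\mathbf e_v=L\mathbf x-k_{\rm esc}x_v\mathbf e_v. \tag{S21}$$

Summing the components gives $k_{\rm esc}x_v=1$. Then $L\mathbf x=0$, so $x_i=P_i/(k_{\rm esc}P_v)$. The mean net number of crossings of any transition is $k_i^+x_i-k_i^-x_{i+1}=J/(k_{\rm esc}P_v)$, which is Eq. 20. The mean duration is $\sum_ix_i=n/J$.

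Rounding increases no residence time, so it preserves the constraint $t_v\le\theta$, and extreme splittings suffice. If $u_v=0$ or $t_v^*\le\theta$, the constraint leaves the infimum in Eq. 9 unchanged.

Otherwise, by Eq. S6, the constraint requires $\theta>d_v$ and $s_v\ge s$, where $s$ (Eq. 21) exceeds the unconstrained optimal $s_v$. This is feasible exactly when $s<\Omega$. The objective is convex, so the constrained minimum has $s_v=s$. Minimizing over the remaining $s_i$ gives Eq. 21.

The FL ceiling on $n$ follows from Eq. S6 with $u_v=\tau_{v-1}$ and $s_v<\Omega$. Finally, assigning $\sigma_{j-1}^*+\sigma_j^*$ to the merged entry shows that $\Theta(\tau^{(j)};\Omega)<\Theta(\tau;\Omega)$, so $T_j<1/J_{\rm FL}+\tau_j$.
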